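# Influence of weak dilution on charge order and magnetic order in kagome artificial spin ice with a cutoff dipole interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo results of Andriushchenko [arXiv:2108.04685] suggested that kagome artificial spin ice needs three coordination spheres of the dipole interaction to have a phase transition, and that the transition survives dilution. We treat low temperatures and weak dilution rigorously. Without vacancies, two spheres already give $\sqrt3\times\sqrt3$ magnetic order. With three spheres and a small vacancy concentration $p$, we prove long-range order of the staggered magnetic charge, so the transition persists. The magnetic order parameter, however, is at most $Cp^{1/4}$ at low temperature for every small $p>0$, although it is close to 1 at $p=0$. Weak dilution therefore separates the two orders of the pure system. Charge order is protected by an inequality between domain wall energies, which holds for three spheres and fails for two.

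## 1. Introduction

Artificial spin ice is an array of single-domain magnetic islands whose geometry frustrates their dipole interaction [1]. On the kagome lattice three islands meet at each vertex, so every vertex carries a magnetic charge. The dipolar system is expected to order in two stages [2–4]. First the charges crystallize, which gives the Spin Ice II state. Then the moments form closed loops with a $\sqrt3\times\sqrt3$ unit cell.

Simulations often cut off the interaction, and samples may have missing islands. Andriushchenko [5] studied both effects through the specific heat of samples with up to 702 islands. He concluded that three coordination spheres are needed for a transition. For that cutoff he found that the transition persists up to a vacancy concentration near $0.35$, which he compared with the Sykes–Essam threshold [6]. The specific heat does not show which order is present.

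We prove that the weakly diluted three-sphere model has a phase transition, and we identify its low-temperature state. The charge remains ordered, while the magnetic order parameter drops discontinuously from almost 1 to almost 0 at $p=0$. To our knowledge, neither statement has been established before.

## 2. Model

Let $\omega=e^{2\pi i/3}$. The hexagon centres are the points of $2\mathbb Z[\omega]$, and the sites are the other points of $\mathbb Z[\omega]$. A site $x$ is congruent modulo 2 to one $u\in\{1,\omega,\omega^2\}$. It carries the moment $\sigma_xe_x$, where $e_x=iu$ and $\sigma_x=\pm1$. The energy of a pair at distance $d$ in the direction $\hat d$ is
$$\sigma_x\sigma_y\,[e_x\cdot e_y-3(e_x\cdot\hat d)(e_y\cdot\hat d)]/d^3 .$$

The cutoffs $R_1,R_2,R_3$ of [5] keep distances up to $1,\sqrt3,2$, that is, 4, 8 and 14 neighbours. For $R_3$,
$$H=J_1\sum_{(1)}\sigma_x\sigma_y-J_2\sum_{(2)}\sigma_x\sigma_y-J_3\sum_{(3)}\sigma_x\sigma_y+J_d\sum_{(d)}\sigma_x\sigma_y,$$
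$$J_1=\frac74,\qquad J_2=\frac5{12\sqrt3},\qquad J_3=\frac5{32},\qquad J_d=\frac18 .$$
The sums run over first neighbours, second neighbours, pairs at distance 2 along a chain, and opposite sites of a hexagon. For $R_2$, set $J_3=J_d=0$.

Give the point $a+b\omega$ the *colour* $a+b\bmod3$. Each triangle has one site of each colour. Second neighbours have equal colour, and they join the sites of each colour into a kagome lattice. A hexagon carries, alternately, the two colours different from that of its centre.

The six *loop states* are $\pm g^k$, where $g^k=-1$ on colour $k$ and $+1$ elsewhere. They are periodic under $L=2(1-\omega)\mathbb Z[\omega]$. We index the nine-site *cells* of $L$ by $\mathbb Z^2$, and a *box* is a square in these coordinates. The system is a torus of $n\times n$ cells, with $N=9n^2$ sites and $N_\Delta=2N/3$ triangles.

Each site is independently vacant ($\eta_x=0$) with probability $p$, and occupied ($\eta_x=1$) otherwise. The energy is $H_\eta(\sigma)=H(\eta\sigma)$. We keep a dummy spin at each vacancy, on which $H_\eta$ does not depend. Thermal and disorder averages are written $\langle\cdot\rangle$ and $\mathbb E$.

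The staggered charge of a triangle is $Q_\Delta=\sum_{x\in\Delta}\sigma_x$. If $|Q_\Delta|=1$, the *type* of $\Delta$ is the colour of its minority spin. Let $U_k$ be the fraction of triangles of type $k$. The charge and magnetic order parameters are
$$Q=\frac3N\sum_x\eta_x\sigma_x,\qquad M=\frac3{2N}\sum_x\eta_x\sigma_x\,\omega^{\mathrm{col}(x)} .$$
Both have modulus 1 in an undiluted loop state.

The pure $R_1$ model has no transition [7]. The ground states with first and second neighbours are known [8]. Simulations of that model show ordering through Kosterlitz–Thouless transitions, with almost size-independent specific heat peaks [9]. In other frustrated magnets, vacancies are known to act as random fields [10], which destroy order in two dimensions [11, 12]. Ayuso Ventura, Chiarini, Helmuth and Powell [13] proved this for the site-diluted hard-core model, using a monotonicity that is not available here.

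### 2.1. Method

No simulations are used. Charge order is obtained from a Peierls argument on large blocks, in the spirit of [14]. Its local step uses the variational description of lattice interfaces of Braides and Cicalese [15], but we prove what we need from standard facts on sets of finite perimeter [16]. For magnetic order we combine the Aizenman–Wehr argument [12] with an estimate of the free energy of one vacancy.

Throughout, $\beta=1/T\ge1$. The letters $c,C$ denote positive constants independent of $p$, $T$ and $n$.

## 3. Results and discussions

**Theorem.** *There are $c,C,p_0,T_0>0$ and an integer $n_0$ such that the following hold as $n\to\infty$ through multiples of $n_0$.*

*(a) For $R_2$ or $R_3$, $p=0$ and $T\le T_0$,*
$$\liminf\langle|M|\rangle\ge1-Ce^{-c/T}.$$

*(b) For $R_3$, $0\le p\le p_0$ and $T\le T_0$,*
$$\liminf\mathbb E\langle|Q|\rangle\ge1-C(p+e^{-c/T}).$$

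*(c) Let $0<p\le p_0$ and $T\le c/\log(1/p)$. For both cutoffs and each $k$, $\limsup\mathbb E\langle|U_k-\frac13|\rangle\le Cp^{1/4}$. Moreover,*
$$\limsup\mathbb E\langle|M|\rangle\le Cp^{1/4}\ \text{ for }R_3,\qquad \limsup\mathbb E\langle|M|\rangle\le\tfrac23+Cp^{1/4}\ \text{ for }R_2 .$$

At high temperature correlations decay exponentially for every $\eta$, so $\langle|Q|\rangle\to0$. Part (b) therefore proves a phase transition in the diluted model. Part (a) is a standard consequence of Lemma 1 below; the main results are (b) and (c).

### 3.1. Limitation of the interaction radius

A second-neighbour pair is *broken* if its spins differ. A *defect* is a broken pair or a triangle with $|Q_\Delta|=3$.

The *bowtie* at $x$ consists of the two triangles $\Delta,\Delta'$ containing $x$. Denote their other spins by $a,b$ and $a',b'$, where $a,a'$ have equal colour. In a hexagon, let $a_1,a_2,a_3$ be the spins of one colour, and let $b_i$ be opposite $a_i$. Let $\nu\in\{0,2,4\}$ be the number of broken pairs in the hexagon. Put
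$$J'=J_1-J_3+\tfrac12J_d,\qquad\kappa=2J_2-2J_3,\qquad\gamma=\kappa-J_d .$$
For $R_3$, $\kappa=0.1686\ldots$ and $\gamma=0.0436\ldots$

**Lemma 1.** *Let $E_0$ be the energy of a loop state. Then $W:=H-E_0$ equals*
$$W=4J'\sum_\Delta\mathbf 1\{|Q_\Delta|=3\}+\sum_xt_x+\sum_{\rm hexagons}h,\tag{1}$$
$$t_x=\frac{J_3}2(Q_\Delta-Q_{\Delta'})^2,\qquad h=\kappa\nu+\frac{J_d}2\sum_{i<j}(a_i-a_j)(b_i-b_j).$$
*Always $h\ge\gamma\nu$. If $\nu>0$, then $h\ge h_0:=\min(2\kappa,4\gamma)>\kappa$.*

*Proof.* The pairs in the sum over $(3)$ are the pairs $ab'$ and $a'b$ of the bowties. Each first-neighbour pair is an outer side of one bowtie and a side of one hexagon. Each second-neighbour pair lies in one bowtie and one hexagon. Use
$$ab'+a'b=ab+a'b'-(a-a')(b-b'),$$
$$\sum_ia_ib_i=\tfrac12\sum_{i\ne j}a_ib_j+\tfrac12\sum_{i<j}(a_i-a_j)(b_i-b_j).$$
The first-neighbour products on the right change $J_1$ to $J'$. The first-neighbour sum on a triangle is $3$ if $|Q_\Delta|=3$, and $-1$ otherwise. A broken pair costs $2J_2=2J_3+\kappa$. The part $2J_3$ completes $J_3(a-a')(b-b')$ to the square $t_x$, and the part $\kappa$ enters $h$. This proves (1).

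If $\nu=2$, one triple is constant and $h=2\kappa$. If $\nu=4$, at most two products in $h$ are nonzero and each is at least $-4$, so $h\ge4\gamma$. Finally, $4\gamma>\kappa$ is obvious for $R_2$, and for $R_3$ it is equivalent to $80>46\sqrt3$. ∎

Thus every defect costs at least $\gamma$. In a region free of defects each colour is constant, so $\sigma$ is a loop state there. This is the Peierls condition, and the six ground states form one orbit under translations and spin reversal. By Pirogov–Sinai theory [17], the periodic Gibbs measure at low temperature then concentrates on six phases, each differing from its ground state on a fraction at most $Ce^{-c/T}$ of the sites. This proves (a).

We also need the density of defects under dilution. Let $\langle\cdot\rangle_\xi$ be the average with weight $\exp(-\beta H_\eta+\xi N_\Delta U_0)$, where $0\le\xi\le1$.

**Lemma 2.** *The number $\mathcal N$ of defects satisfies $\mathbb E\langle\mathcal N\rangle_\xi\le CN(p+e^{-c\beta}+\xi)+C$.*

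*Proof.* With $N_0$ vacancies, $|H_\eta-H|\le CN_0$. The set of broken pairs, a subset of $2N$ pairs, determines $\sigma$ up to eight choices. Bounding the partition function below by one loop state gives
$$\langle e^{\beta\gamma\mathcal N/2}\rangle_\xi\le8\,e^{C\beta N_0+\xi N}(1+e^{-\beta\gamma/2})^{2N}.$$
Apply Jensen's inequality and average over $\eta$. ∎

The role of the third sphere appears in the domain walls. Define the norm
$$\|v\|=\tfrac13\max_j\operatorname{Re}(ve^{-ij\pi/3}).$$
The six shortest vectors of $L$ have norm 1.

**Lemma 3 (cutoff $R_3$).** *Let $g,g'$ be loop states, and let $v$ be a segment of a line.*

*(i) Suppose $g,g'$ have equal charges. There is a configuration equal to $g$ and $g'$ on the two sides of the line, outside a strip of bounded width, whose energy along $v$ is at most $4\kappa\|v\|+O(1)$.*

*(ii) Suppose $g,g'$ have opposite charges. Let $\sigma$ equal $g$ and $g'$ on the two sides of the line outside the disc with diameter $v$. Its energy within a bounded distance of the disc is at least $(5\gamma+3J_3)\|v\|-O(1)$.*

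*The second coefficient is the larger one:*
$$5\gamma+3J_3-4\kappa=\frac5{6\sqrt3}-\frac{15}{32}>0.\tag{2}$$

*Proof.* (i) By symmetry take $g=g^0$ and $g'=g^1$. The sites of colours 0 and 1 form disjoint rings around the centres of colour 2, and these centres form a translate of $L$. Put each ring in state $g$ or $g'$ according to the side on which its centre lies. Set all spins of colour 2 to $+1$.

Every triangle has charge 1, and every hexagon has a constant triple. So $W$ is $\kappa$ times the number of broken pairs. Two neighbouring rings in different states break two pairs, and $v$ crosses $2\|v\|+O(1)$ bonds of the lattice of centres.

(ii) By symmetry assume that $g,g'$ differ on colour 0. Within a bounded distance of the disc, let $n_*$ count the hexagons with a nonconstant triple of colour 0. Call a site *active* if its two triangles have different charges; then $t_x\ge2J_3$. We claim that the energy there is at least
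$$6\gamma n_*+\sum_{x\text{ active}}\alpha_x,\qquad\alpha_x=\begin{cases}2J_3,&\mathrm{col}(x)=0,\\2J_3-\gamma,&\text{otherwise.}\end{cases}\tag{3}$$

Each of the $n_*$ hexagons has $h\ge4\gamma$ and contains two broken pairs of colour 0. Such a pair lies in the bowtie of a site $x$ of colour 1 or 2. If the other second-neighbour pair of that bowtie is unbroken, then $x$ is active, and we take $\gamma$ from $t_x$. Otherwise the other pair is broken and lies in a hexagon whose centre has colour 0. That hexagon is not among the $n_*$, and we take $\gamma$ from its energy $h\ge\gamma\nu$. Different pairs of colour 0 have different bowties, so nothing is used twice. This proves (3).

The broken pairs of colour 0 contain a path, dual to the kagome lattice of that colour, which joins the ends of $v$ up to $O(1)$. Each passage through a nonconstant triple is a step of norm 1 between centres of colour 0. Hence $n_*\ge\|v\|-O(1)$.

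Likewise, the boundary between positive and negative triangles contains a path of hexagon centres joining the ends of $v$ up to $O(1)$. Each step $\pm2\omega^j$ crosses an active site. Its weight $\alpha$ depends only on the two colours at its ends, and the three possible weights sum to $2\lambda$, where $\lambda=3J_3-\gamma$.

Let $f$ be the linear form attaining $\|v\|$. Three of the six steps raise the colour by one, and three lower it. On one of these groups, called forward, $f\le2/3$; on the other, $f\le1/3$. The numbers $\alpha-2\lambda/3$ sum to zero around the colour cycle, so they are the forward increments of a function $\varphi$ of the colour.

On a forward step, $\lambda f$ plus the increment of $\varphi$ is at most $\alpha$. On a backward step it is at most $\lambda-\alpha\le\alpha$, because $\gamma\le J_3$. Summing along the path gives $\sum\alpha_x\ge\lambda\|v\|-O(1)$. Insert both bounds in (3). ∎

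For $R_2$ the comparison is reversed. A charge-preserving wall changes two colours and costs at least $8J_2\|v\|$. A charge-reversing wall can change one colour and cost $4J_2\|v\|$, both up to $O(1)$.

### 3.2. Charge order under dilution

In this subsection the cutoff is $R_3$. The idea is to reverse all spins in the negatively charged regions. Spin reversal is a symmetry of $H_\eta$ for every $\eta$, and by (2) it makes the walls cheaper once they are rebuilt.

Assign each term of (1), periodically, to a cell that it touches. Write $W=\sum_iw_i$ and $W_D=\sum_{i\in D}w_i$. Let $q_i$ be the sign of the sum of the nine spins in cell $i$. The *rectified* configuration $\sigma^+$ equals $q_i\sigma$ on cell $i$.

Fix $r$ so that $w_i$ depends only on cells within distance $r$ of $i$. Rectification maps loop states to loop states, so, enlarging $r$ if necessary,
$$w_i(\sigma^+)\le C\sum_{|j-i|\le r}w_j(\sigma).\tag{4}$$

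For a box $D$ of side $\ell$, let $m_D$ be the fraction of its cells carrying the less frequent sign of $q$. Let $\partial_\varepsilon D$ be the set of cells, inside or outside $D$, within distance $2\varepsilon\ell$ of $\partial D$.

**Lemma 4.** *There are $c_1,C_1>0$ with the following property. Let $0<\varepsilon<1/20$ and let $\ell$ be large enough in terms of $\varepsilon$. For every $\sigma$ and $D$ there is $\tilde\sigma$, equal to $\sigma^+$ outside $D$ and within distance $r$ of $\partial D$, such that*
$$W_D(\tilde\sigma)\le W_D(\sigma)-c_1\ell\sqrt{m_D}+\varepsilon\ell+C_1W_{\partial_\varepsilon D}(\sigma).\tag{5}$$

*Proof.* Take $c_1\le1$. Filling the interior of $D$ with a loop state gives $W_D(\tilde\sigma)\le C\ell$. So (5) holds if $W_D(\sigma)\ge K_0\ell$, for a suitable constant $K_0$.

Suppose that (5) fails along a sequence $\ell\to\infty$, and rescale $D$ by $1/\ell$. Only $O(\ell)$ cells are not in a loop state or differ from a neighbour. By compactness in $BV$, a subsequence of the cell states converges in $L^1$ to a partition $\theta$ of finite perimeter into the six loop states. Let $q$ be its charge and $S$ the jump set of $q$. Its length satisfies $c\sqrt{\lim m_D}\le|S|\le C$, the lower bound being the relative isoperimetric inequality.

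Fix a small $\zeta>0$. At almost every point of $S$, the set $S$ has density one, and the blow-up of $\theta$ consists of two oppositely charged loop states separated by a line [16]. By Vitali's covering theorem there are finitely many disjoint closed discs $B_j$ inside the box, of radii $\rho_j$, such that:

- in $B_j$, the partition $\theta$ differs from its blow-up at the centre on an area at most $\zeta^2\rho_j^2$;
- the concentric open discs $B_j'$ of radii $(1-\zeta)\rho_j$ contain all of $S$ except a length $C\zeta$;
- $|S|-C\zeta\le2\sum_j\rho_j\le C$.

Divide the box into small congruent boxes, and let $s$ be the majority sign of $q$ in each. If $s$ jumps across a side, the relative isoperimetric inequality bounds the length of that side by $C$ times the length of $S$ in the union of the two adjacent boxes. For a fine enough division, the jumps of $s$ outside the $B_j'$ therefore have total length at most $C\zeta$. We may also require that $s\ne q$ on an area at most $\zeta^2\min(1,\min_j\rho_j^2)$.

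Now take $\ell$ large. By averaging over radii, there is a circle in each $B_j\setminus B_j'$ near which $\sigma$ differs from the blow-up, and $s\sigma$ from the rectified blow-up, in at most $C\zeta\rho_j\ell$ cells.

Continue $\sigma$ outside this circle by the blow-up. Lemma 3(ii) then bounds the energy of $\sigma$ inside the circle from below, with an error $C\zeta\rho_j\ell+O(1)$. Define $\tau$ to be $s\sigma$ outside the circles. Inside each circle, let $\tau$ be the wall of Lemma 3(i) between the two rectified states, with no wall if they coincide.

Outside the circles, $\tau$ and $\sigma$ have equal energies except at the jumps of $s$. By (2), the energy of $\tau$ in the cells of $D$ farther than $r$ from $\partial D$ is at most
$$W_D(\sigma)-c\ell\sum_j\rho_j+C\zeta\ell\le W_D(\sigma)-c\ell|S|+C\zeta\ell .$$

Moreover, $\tau$ differs from $\sigma^+$ in at most $C\zeta^2\ell^2$ cells. So there is a square frame, at depth between $\varepsilon\ell/2$ and $\varepsilon\ell$, near which they differ in at most $C\zeta^2\ell/\varepsilon$ cells. Let $\tilde\sigma$ be $\tau$ inside the frame and $\sigma^+$ outside. By (4), this adds at most $C\zeta^2\ell/\varepsilon+CW_{\partial_\varepsilon D}(\sigma)$.

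For small $\zeta$ and large $\ell$ we obtain (5), with $c_1,C_1$ independent of $\varepsilon$. This is a contradiction. ∎

**Contours.** Divide the torus into $m\times m$ *blocks* of $b\times b$ cells, with $6\mid m$. Thus $n_0=6b$. Distances between blocks are taken in the maximum norm, and adjacency includes diagonals. The *window* of a block is the $3\times3$ array of blocks centred on it.

Give a block the *label* $\pm$ if $q=\pm1$ on a fraction at least $1-\delta$ of its window. For $\delta<1/5$, adjacent labelled blocks have equal labels, because their windows share at least four blocks.

A *contour* is a connected component of the set of blocks within distance 9 of an unlabelled block. It is *small* if its diameter is less than $m/4$, and *large* otherwise. The *hull* of a small contour is the contour together with its holes.

Let $\Gamma$ be either one small contour or the union of all large contours. Let $\Gamma_0$ be its set of unlabelled blocks, so that $|\Gamma|\le361|\Gamma_0|$. There is a sign $s$ on the blocks outside $\Gamma_0$ which is equal on adjacent blocks and agrees with the label on $\Gamma\setminus\Gamma_0$.

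Indeed, the border between a small contour and any one component of its complement is connected [18] and labelled, so it has a single label. For small $\Gamma$, extend that label to the component. For the union of the large contours, keep all labels, except that each maximal hull of a small contour receives its outer label.

**Lemma 5.** *One can fix $\delta$ and $b$ so that, for every $\sigma$ and every such $\Gamma$, there is $\sigma'$ with $W(\sigma')\le W(\sigma)-c|\Gamma|$. Outside $\Gamma$, $\sigma'=\pm\sigma$, with equal signs on adjacent blocks.*

*Proof.* The constants in this proof do not depend on $\delta,\varepsilon,b$. Filling $\Gamma$ with a loop state changes $W$ by at most $Cb|\Gamma|-W_\Gamma(\sigma)$. We may therefore assume $W_\Gamma(\sigma)\le Cb|\Gamma|$, with a larger $C$.

Lay down a grid of boxes of side $\ell=6b$ with a uniformly random offset. Let $Z$ be the union of the boxes meeting a window of $\Gamma_0$. These boxes and their layers $\partial_\varepsilon D$ lie in $\Gamma$, and $\partial Z$ stays at distance at least $b$ from $\Gamma_0$.

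Let $\sigma'$ be given by Lemma 4 in each box of $Z$, and let $\sigma'=s\sigma$ outside $Z$. Near $\partial Z$, it differs from $\sigma^+$ only in cells with $q\ne s$. Let $X$ count such cells within distance $2r$ of $\partial Z$. By (4) and (5),
$$W(\sigma')-W(\sigma)\le\sum_{D\subset Z}\Big[-c_1\ell\sqrt{m_D}+\varepsilon\ell+CW_{\partial_\varepsilon D}(\sigma)\Big]+CX .$$

We average over the offset.

- A given cell lies within $2\varepsilon\ell$ of the grid with probability at most $C\varepsilon$. So the layer terms have mean at most $C\varepsilon b|\Gamma|$. The terms $\varepsilon\ell$ obey the same bound.
- A labelled block of $\Gamma$ has at most $9\delta b^2$ cells with $q\ne s$. Each lies within $2r$ of the grid with probability at most $C/b$. So $X$ has mean at most $C\delta b|\Gamma|$.
- A window of $\Gamma_0$ lies inside one box with probability at least $1/4$, and then $m_D\ge\delta/4$. A box contains at most 16 windows.

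The mean change of energy is thus at most
$$b|\Gamma|\,(-c\sqrt\delta+C\delta+C\varepsilon).$$
Choose $\delta$, then $\varepsilon$, so that the bracket is negative. Then choose $b$ as Lemma 4 requires. Some offset does at least as well as the mean. ∎

**Proof of (b).** Call a block *dirty* if its window contains a vacancy. Under $\sigma\mapsto\sigma'$, only pairs with a site in $\Gamma$ change their product. The change of $H_\eta$ therefore differs from that of $W$ by at most $C$ times the number of dirty blocks in $\Gamma$.

Fix $\delta'>0$ small enough. If at most $\delta'|\Gamma|$ blocks of $\Gamma$ are dirty, then $H_\eta$ decreases by at least $c|\Gamma|$. Given $\Gamma$ and $\sigma'$, we recover $\sigma$ from its values on $\Gamma$ and at most $4|\Gamma|$ signs. Hence the Gibbs probability of $\Gamma$ is at most $(Ce^{-c\beta})^{|\Gamma|}$.

If a fixed set of $k$ blocks has more than $\delta'k$ dirty ones, then at least $\delta'k/9$ of the at most $9k$ blocks in their windows contain vacancies. So the averaged probability of a given $\Gamma$ of size $k$ is at most
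$$(Ce^{-c\beta})^k+2^{9k}(9b^2p)^{\lceil\delta'k/9\rceil}.\tag{6}$$

At most $C^k$ connected sets of size $k$ have a given block in their hull. Summing (6), this block lies in the hull of a small contour with probability at most $C(p+e^{-c\beta})$, provided $p$ and $T$ are small.

A union of large contours of total size $k$ has at most $4k/m$ components. There are at most $C^k(m^2)^{4k/m}\le C^k$ such unions, with a larger $C$ on the right. Summing (6) over $k\ge m/4$ shows that, with probability tending to one, there is no large contour.

In that case $s$ is defined on the whole torus and is constant. All blocks outside the hulls have the label $s$. If such a block has no defect near its window, all its triangles have charge $s$. By Lemma 2,
$$\limsup\mathbb E\Big\langle\min_{s=\pm1}\frac{\#\{\Delta:Q_\Delta\ne s\}}{N_\Delta}\Big\rangle\le C(p+e^{-c\beta}).\tag{7}$$
Since $Q$ is the mean of $Q_\Delta$ up to $O(N_0/N)$, this proves (b). ∎

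### 3.3. Magnetic order under dilution

Here the cutoff is $R_2$ or $R_3$. We take $p>0$ small and $\beta\ge C\log(1/p)$, so that every factor $e^{-c\beta}$ below is at most $p$. The goal is to bound
$$u^*=\limsup_{\xi\to0}\ \limsup_{n\to\infty}\mathbb E\langle U_0\rangle_\xi .$$

Take a sequence with $n\to\infty$ and $\xi\to0$ along which this value is attained. Passing to a subsequence, the countably many bounded averages used below converge, and we work with their limits. Put $u_k=\lim\mathbb E\langle U_k\rangle_\xi$, so $u_0=u^*$. By Lemma 2 and periodicity, each site belongs to a defect with probability at most $Cp$.

Let $F(\eta)$ be the logarithm of the partition function, including the field $\xi$. Write $\nabla_xF$ for its value at $\eta_x=0$ minus its value at $\eta_x=1$, and put $d_x=\lim\mathbb E\nabla_xF$. The sites $1,3,5$ are translates of one another and have the three different colours.

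**Lemma 6.** $d_1=d_3=d_5$.

*Proof.* We follow [12]. Let $F'(\eta)=F(\eta(\cdot+2))$. This is the logarithmic partition function with the field on another type. For a finite set $\Lambda$ define
$$G_\Lambda(\eta_\Lambda)=\lim\big(\mathbb E[F-F'\mid\eta_\Lambda]-\mathbb E[F-F']\big).$$

Let $\Lambda$ be a box of side $k$. Remove the couplings across $\partial\Lambda$ and the field on triangles meeting $\Lambda$. This changes $F$ and $F'$ by at most $C\beta k+C\xi k^2$, and afterwards their difference does not depend on $\eta_\Lambda$. Hence $|G_\Lambda|\le C\beta k$.

For fixed $y$, the functions $\nabla_yG_\Lambda$ form a bounded martingale in $\Lambda\ni y$, which converges in $L^2$. They are covariant under $L$. For $y\in x+L$ their mean is $d:=d_x-d_{x-2}$.

Let $A_\Lambda$ be the average of $\nabla_yG_\Lambda$ over the $k^2$ sites of $(x+L)\cap\Lambda$. Away from $\partial\Lambda$, each term can be replaced by the corresponding function of a fixed large neighbourhood of $y$, with a uniformly small $L^2$ error. The replacements have finite-range dependence. Thus $A_\Lambda\to d$ in $L^2$.

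Now give these $k^2$ sites the vacancy probability $p+t$, where $0\le t\le K/k$, and call the resulting expectation $\mathbb E_t$. Its density has squared $L^2$ norm at most $\exp(K^2/[p(1-p)])$. Hence $\mathbb E_tA_\Lambda\to d$ uniformly in $t$. Since $\frac{d}{dt}\mathbb E_tG_\Lambda=k^2\,\mathbb E_tA_\Lambda$,
$$\mathbb E_{K/k}G_\Lambda-\mathbb E_0G_\Lambda=Kk\,(d+o(1)).$$
It follows that $K|d|\le C\beta$ for every $K$, so $d=0$. ∎

We next show that $d_x$ measures the density $u_{\mathrm{col}(x)}$. Put $\ell_0=p^{-1/3}$, and let $\rho\in[\ell_0,2\ell_0]$. Freeze a loop state outside the disc of radius $\rho$ about $x$. Let $Z^1$ be the partition function of the disc without vacancies, and $Z^0$ the one with a single vacancy at $x$. Energies are measured from the undiluted loop state.

The quantity $\log(Z^0/Z^1)$ takes only two values. It is $\psi_\rho^{\min}$ if $x$ has the minority colour, and $\psi_\rho^{\rm maj}$ otherwise. This follows from spin reversal and from inversion about $x$, which exchanges the other two colours. By translation, the values are the same for $x=1,3,5$. Both are $O(\beta)$.

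**Lemma 7.** $\psi_\rho^{\rm maj}-\psi_\rho^{\min}\ge c\beta$.

*Proof.* The energy with a vacancy at $x$ is the mean of (1) over $\sigma_x=\pm1$. The site $x$ is an outer site of four bowties. In each, $Q_\Delta-Q_{\Delta'}$ is $\pm\sigma_x$ plus an odd integer, so the mean of its term in (1) is at least $J_3$.

Consider either hexagon containing $x$. If no pair among its other five sites is broken, the two values of $h$ are $0$ and $2\kappa$. Otherwise both are at least $h_0>\kappa$. The energy is therefore at least
$$4J_3+2\kappa+c_2\mathcal N'=4J_2+c_2\mathcal N',$$
with $c_2>0$. Here $\mathcal N'$ counts the broken pairs not containing $x$, and the triangles whose occupied sites carry equal spins.

If $x$ has a majority colour, the loop state attains $4J_2$, so $Z^0\ge e^{-4J_2\beta}$. If $x$ has the minority colour, then $\mathcal N'\ge1$ in every configuration. Indeed, without broken pairs we have the loop state itself, and the two remaining spins in each triangle at $x$ are equal.

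The broken pairs determine all occupied spins in the disc. In the minority case this gives
$$Z^0\le2e^{-4J_2\beta-c_2\beta/2}(1+e^{-c_2\beta/2})^{C\rho^2}\le Ce^{-4J_2\beta-c_2\beta/2}.$$
In both cases $1\le Z^1\le(1+e^{-\gamma\beta})^{C\rho^2}\le C$. The claim follows. ∎

Let $A_k$ be the event that $\sigma=g^k$ or $\sigma=-g^k$ on the annulus $\rho<|z-x|\le\rho+4$. Let $P^i$ be the joint law of disorder and spins given $\eta_x=i$. A bar denotes the average over $\rho$, uniform in $[\ell_0,2\ell_0]$. The next lemma says that a typical vacancy hardly affects the type of the domain around it.

**Lemma 8.** *For $i=0,1$ and each $k$, $\overline{|P^i(A_k)-u_k|}\le Cp^{1/4}$.*

*Proof.* Put $\ell_1=p^{-3/4}$. Fix a triangle $\Delta$ containing $x$, and choose $v$ uniformly among the vectors of $L$ with $|v|\le\ell_1$. We have $|v|\le3\ell_0$ with probability $O(\ell_0^2/\ell_1^2)=O(p^{5/6})$, and we discard this case.

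Consider the annulus together with the part of the segment $[x,x+v]$ outside the disc. If no defect lies within a fixed distance of this set, then $A_k$ occurs exactly when $\Delta+v$ has type $k$.

Let $\pi(z-x)$ be the probability, over $\rho$ and $v$, that the site $z$ lies within that distance of the set. Then $\pi\le\pi_0:=C/\ell_0$ and $\sum\pi\le C\ell_1$. Under $P^1$, the probability of meeting a defect is thus at most $Cp\ell_1=Cp^{1/4}$.

For $P^0$, let $Y_z$ be the Gibbs probability that $z$ belongs to a defect. By periodicity, the probability of meeting a defect is at most
$$\frac1p\sum_z\pi(z-x)\,\mathbb E[(1-\eta_x)Y_z]=\frac1p\sum_{z\in\text{one cell}}\mathbb E[S_zY_z],$$
where
$$S_z=\sum_{y\in x+L}\pi(z-y)(1-\eta_y).$$

We have $\mathbb ES_z\le Cp\ell_1$ and, by independence, $\mathbb Ee^{S_z/\pi_0}\le e^{2\mathbb ES_z/\pi_0}$. With $t=2\mathbb ES_z+\pi_0\log(1/p)$,
$$\mathbb E[S_zY_z]\le t\,\mathbb EY_z+\pi_0\,\mathbb Ee^{(S_z-t)/\pi_0}\le Cpt+\pi_0p .$$
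The probability of meeting a defect is therefore at most $C(p\ell_1+\ell_0^{-1}\log(1/p))\le Cp^{1/4}$.

Finally, periodicity shows that the average over $v$ of $P^0(\Delta+v\text{ has type }k)$ equals
$$\mathbb E\Big[\langle\mathbf 1\{\Delta\text{ has type }k\}\rangle_\xi\ \operatorname{avg}_v\frac{1-\eta_{x-v}}p\Big].$$
The second factor has mean 1 and standard deviation $O((p\ell_1^2)^{-1/2})=O(p^{1/4})$. The first has mean $u_k+O(p)$, since nearby triangles have equal types unless a defect is near. The same calculation with $\eta_{x-v}/(1-p)$ applies to $P^1$. ∎

**Proof of (c).** Fix $\rho$ and the disorder away from $x$. Partition the configurations into $A_0,A_1,A_2$ and the remainder $A_*$. Let $r_j$ be the ratio of the total weights of $A_j$ with $x$ vacant and with $x$ occupied. Let $\mu^0,\mu^1$ be the two Gibbs measures. Then
$$e^{\nabla_xF}=\sum_j\mu^1(A_j)r_j,\qquad e^{-\nabla_xF}=\sum_j\mu^0(A_j)/r_j .$$
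Jensen's inequality gives
$$\sum_j\mu^1(A_j)\log r_j\le\nabla_xF\le\sum_j\mu^0(A_j)\log r_j.\tag{8}$$

Always $|\log r_j|\le C\beta$. Except with probability $O(p\ell_0^2)=O(p^{1/3})$, there is no other vacancy within distance $\rho+4$ of $x$. The annulus then screens the disc. So, up to an error $O(\xi\rho^2)$ that vanishes in the limit, $\log r_k$ is $\psi_\rho^{\min}$ for $k=\mathrm{col}(x)$ and $\psi_\rho^{\rm maj}$ for the other two types.

Average (8) over the disorder and over $\rho$. Lemma 8 and $\sum_ku_k=1-O(p)$ give
$$d_x=\overline{\psi^{\rm maj}}-\big(\overline{\psi^{\rm maj}}-\overline{\psi^{\min}}\big)\,u_{\mathrm{col}(x)}+O(\beta p^{1/4}).$$
By Lemmas 6 and 7, the three $u_k$ differ by at most $Cp^{1/4}$. Hence $u^*\le\frac13+Cp^{1/4}$.

It remains to remove the field. Given $\epsilon>0$, choose $\xi>0$ with $\limsup_n\mathbb E\langle U_0\rangle_\xi<u^*+\epsilon$. Convexity in $\xi$ gives
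$$\mathbb E\log\langle e^{\xi N_\Delta U_0}\rangle\le\xi N_\Delta\,\mathbb E\langle U_0\rangle_\xi .$$
Changing one $\eta_x$ changes this logarithm by at most $C\beta$. Its variance is thus $O(\beta^2N)$ by the Efron–Stein inequality. Markov's inequality now shows that $U_0\le u^*+2\epsilon$ with probability tending to one.

By translation, the same holds for $U_1$ and $U_2$. Lemma 2 bounds the mean of $1-\sum_kU_k\ge0$ by $Cp+o(1)$. This proves the assertion about $U_k$.

On a triangle of type $k$, the sum of $\sigma_x\omega^{\mathrm{col}(x)}$ is $-2Q_\Delta\omega^k$. It vanishes when $|Q_\Delta|=3$. Hence
$$M=-\frac1{N_\Delta}\sum_k\omega^k\sum_{\Delta\text{ of type }k}Q_\Delta+O(N_0/N).$$
For $R_3$, estimate (7) lets us replace all $Q_\Delta$ by a common sign, with mean error $O(p)$. What remains is $|\sum_k\omega^kU_k|\le\sum_k|U_k-\frac13|$. For $R_2$, use instead that $|\sum_k\omega^ky_k|\le\frac23$ for real $y_k$ with $|y_k|\le\frac13$. ∎

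## 4. Conclusion

Two coordination spheres suffice for long-range order in pure kagome ice. The third sphere makes charge-preserving walls cheaper than charge-reversing ones, and this protects charge order against vacancies.

For $R_3$, on cooling at any small fixed $p>0$, the charge order parameter is at least $1-O(p)$ and the magnetic one is at most $O(p^{1/4})$. Up to this error, the low-temperature state has the order parameters of Spin Ice II. The loop-ordered phase of the pure system is thus unstable to arbitrarily weak dilution, although the phase transition survives.

We have not determined the concentration at which charge order disappears. The value $0.35$ reported in [5] is not the connectivity threshold of the $R_3$ model. Its interaction graph contains every diagonal of every hexagon, and hence the matching lattice of the kagome lattice. By the matching relation [6, 19], the remaining islands percolate at least up to $p=1-2\sin(\pi/18)\approx0.65$.

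Our constants are not explicit, and we use periodic boundaries, whereas [5] uses free ones. It remains open whether $M$ vanishes exactly for $p>0$, whether (c) extends to all $T\le T_0$, and whether the diluted $R_2$ model retains any charge order.
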